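\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Oka property vs.\ Hahn hyperbolicity in $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kobayashi--Royden pseudometric of an Oka domain in $\CC^n$ vanishes identically. For $n\geq3$ so does the Hahn pseudometric, by a theorem of Overholt. We construct an Oka domain in $\CC^2$ which is Hahn hyperbolic. Thus every holomorphic disc in this domain is a limit of entire curves, and none of these curves is injective. More generally, for each $n\geq2$ we find an Oka domain in $\CC^n$ which admits an injective holomorphic map from a given $d$-dimensional affine algebraic manifold iff $2d<n$.
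\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the unit disc and let $D\subset\CC^n$ be a domain. The Kobayashi--Royden pseudometric of $D$ is
$$
\kappa_D(z;X):=\inf\{|\alpha| : f\in\CO(E,D),\ f(0)=z,\ \alpha f'(0)=X\},\quad z\in D,\ X\in\CC^n.
$$
Admitting only injective $f$ gives the Hahn pseudometric $h_D\geq\kappa_D$ (\cite{Hah}). We call $D$ \emph{Hahn hyperbolic} if near each of its points $h_D(z;X)\geq c\|X\|$ for some $c>0$.

For $n\geq3$ the two pseudometrics coincide (\cite{Ove}). W.~Jarnicki \cite{Jar} showed that they may differ for $n=2$, and determined the products of planar domains on which they do. Forn\ae ss, Trybu\l a and Wold \cite{FTW} obtained similar results for quotients of the ball and of the bidisc, and asked on which surfaces equality holds. All these counterexamples are Kobayashi hyperbolic, so both pseudometrics are positive on them.

We consider the opposite extreme. A complex manifold $Y$ is \emph{Oka} if every holomorphic map from a neighborhood of a compact convex set $C\subset\CC^d$, $d\in\NN$, into $Y$ is a uniform limit on $C$ of holomorphic maps $\CC^d\to Y$. This is much stronger than $\kappa_Y\equiv0$: it implies the Runge approximation and jet interpolation theorems for maps from Stein manifolds into $Y$, in the absence of topological obstructions. By general position, every Stein manifold of dimension $d$ maps injectively and holomorphically into every Oka manifold of dimension $n>2d$ (see \cite{For} for these facts).

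We show that for $n\leq2d$ the Oka property yields no injective maps at all, not even from $\CC^d$. For $n=2$ it is even compatible with Hahn hyperbolicity. Our domains are not pseudoconvex, and we do not know whether a Stein Oka surface can be Hahn hyperbolic.

Besides classical facts, we use the following three theorems, valid for $n\geq2$.

\begin{itemize}
\item[(K)] The complement of a polynomially convex compact set in $\CC^n$ is Oka (\cite{Kus}).
\item[(AL)] A biholomorphic map from a convex domain in $\CC^n$ onto a Runge domain is a locally uniform limit of automorphisms of $\CC^n$ (\cite{AL}).
\item[(FR)] Let $\phi_s$, $s\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighborhood of a compact set $X\subset\CC^n$ into $\CC^n$, with $\phi_0=\id$. If every $\phi_s(X)$ is polynomially convex, then $\phi_1$ is a uniform limit on $X$ of automorphisms of $\CC^n$ (\cite{FR}).
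\end{itemize}

\section{The main result}

\begin{theorem}\label{T1}
Let $K\subset U\subset\CC^2$, where $K$ is compact and $U$ is open, and let $\theta\in(0,1)$. There is a domain $D\supset K$, obtained by removing from $\CC^2$ a locally finite family of pairwise disjoint closed discs lying in complex lines, such that:

{\rm 1.} $D$ is Oka. In particular, $\kappa_D\equiv0$.

{\rm 2.} For every $R>0$ there is a $c>0$ with $h_D(z;X)\geq c\|X\|$ for $z\in D$, $\|z\|\leq R$, $X\in\CC^2$. In particular, no holomorphic map $\CC\to D$ is injective.

{\rm 3.} If $f\in\CO(E,D)$ is injective and $f(0)\in K$, then $f(\theta E)\subset U$.
\end{theorem}

For $n\geq2$ put
$$
m:=\lfloor n/2\rfloor,\qquad k:=n-m.
$$
Thus $k$ is the least dimension in which general position does not remove double points.

\begin{theorem}\label{T2}
Let $n\geq2$ and let $\omega\colon(0,1)\to\RR$ tend to $+\infty$ at $1$. There are an Oka domain $D\subset\CC^n$ and a sequence $s_j\nearrow1$ such that:

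{\rm 1.} Every injective $f\in\CO(E^k,D)$ satisfies $\|f\|\leq\omega(s_j)$ on $s_j\overline E{}^k$ for all large $j$.

{\rm 2.} Every injective holomorphic map $(E\setminus\{0\})\times E^{k-1}\to D$ extends to a holomorphic map $E^k\to\CC^n$.

{\rm 3.} An affine algebraic manifold of dimension $d\geq1$ admits an injective holomorphic map into $D$ iff $2d<n$.

For $n=2$ one domain satisfies both Theorem~\ref{T1} and the present theorem.
\end{theorem}

In particular, $D$ contains no Fatou--Bieberbach domain. For $n=2$ no open subset of $D$ carries a nonzero complete holomorphic vector field, since a nontrivial orbit would be an injective image of $\CC$ or of $\CC\setminus\{0\}$.

The idea is the following. We bend a large compact set $L\subset\CC^n$ by a map $G$ which hardly moves a given ball, so that every $k$-dimensional polydisc leaving the ball acquires a double point. We then surround $G(L)$ by small obstacles. Large non-injective polydiscs survive inside $G(L)$, whereas injective ones are trapped near the ball. By (K), the obstacles do not prevent us from repeating this with a larger ball.

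We write $B(r)$ for the open Euclidean ball in $\CC^n$ with center $0$ and radius $r$, and $L^\eta$ for the open $\eta$-neighborhood of a set $L$. For $g\in\CO(E^k,\CC^n)$ put $Jg:=\|\partial_1g\wedge\dots\wedge\partial_kg\|$. We call $g$ \emph{nondegenerate} if $Jg\not\equiv0$. Injective maps are nondegenerate, and for $k=1$ so are all nonconstant maps. Families of maps carry the topology of locally uniform convergence.

Fix linear surjections $\pi_1,\dots,\pi_N\colon\CC^n\to\CC^k$ such that every $k$-dimensional linear subspace is mapped isomorphically by some $\pi_i$. They exist by compactness of the Grassmannian, and the property survives small perturbations. Since $2m\leq n$, we may therefore assume that $\ker\pi_i\cap\ker\pi_j=\{0\}$ for $i\neq j$.

A \emph{plane} is a fiber of some $\pi_i$. Two distinct planes have at most one common point. A \emph{plate} is a closed ball of positive radius in a plane. A \emph{labyrinth} is a finite union of pairwise disjoint plates lying in pairwise distinct planes. A map $g\in\CO(E^k,\CC^n)$ \emph{crosses} a plate $\Delta\subset\pi_i^{-1}(a)$ if, for some $\zeta$, the point $g(\zeta)$ lies in the relative interior of $\Delta$ and $\det(\pi_i\circ g)'(\zeta)\neq0$. It crosses a labyrinth if it crosses one of its plates.

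Let $A,L\subset\CC^n$ be compact and let $\eta\in(0,1)$. A map $G\in\CO(\CC^n,\CC^n)$ is \emph{$(A,L,\eta)$-admissible} if:

\begin{itemize}
\item[(A1)] $\|G(z)-z\|<\eta$ for all $z\in A\cup(L\cap G^{-1}(A))$;
\item[(A2)] there is an open set $V\supset G(L)$ such that for every $f\in\CO(E^k,V)$ with $f(0)\in A$ there is a $g\in\CO((1-\eta)E^k,L^\eta)$ with $G\circ g=f$ and $\|g(0)-f(0)\|<\eta$.
\end{itemize}

Both conditions become stronger when $\eta$ decreases. The theorems will be derived from three propositions.

\begin{proposition}\label{P3}
Let $\rho\colon\CC^n\to\RR$ be continuous and let $\alpha<\beta$. Let $\CF\subset\CO(E^k,\CC^n)$ be a compact family of nondegenerate maps such that $\inf\rho\circ g\leq\alpha$ and $\sup\rho\circ g\geq\beta$ for all $g\in\CF$. Then there is a labyrinth $S\subset\{\alpha<\rho<\beta\}$ crossed by every $g\in\CF$. Its planes may be chosen different from finitely many given planes.
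\end{proposition}

\begin{proposition}\label{P4}
Let $S$ be a labyrinth and let $A$ be a compact set disjoint from $S$ such that $A\cup S$ is polynomially convex. Let $\CF\subset\CO(E^k,\CC^n)$ be a compact family of maps crossing $S$. Then for every compact $L$ and every $\eta\in(0,1)$ there is an $(A,L,\eta)$-admissible map $G$ such that none of the maps $G\circ g$, $g\in\CF$, is injective.
\end{proposition}

\begin{proposition}\label{P5}
Let $L\subset\CC^n$ be compact, $r,c>0$, and $\theta,\eta\in(0,1)$. There are a $(\overline B(r+1),L,\eta)$-admissible map $G$ and an open set $V\supset G(L)$ such that every injective $f\in\CO(E^k,V)$ with $\|f(0)\|\leq r$ and $Jf(0)\geq c$ maps $\theta E^k$ into $B(r+2)$. If $k=1$, then $c=0$ is also allowed.
\end{proposition}

We first collect some elementary facts.

\begin{remark}\label{R6}
(a) \emph{Let $X,Y$ be disjoint compact sets with polynomially convex union, and let $Y'\subset Y$ be polynomially convex or empty. Then $X\cup Y'$ is polynomially convex.} This follows from the Oka--Weil theorem. Recall also that the union of two disjoint compact convex sets is polynomially convex. A polynomially convex compact set remains so after adding finitely many points, and it has arbitrarily small polynomially convex compact neighborhoods.

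(b) \emph{If $S$ is a labyrinth and $A$ is empty or a closed ball disjoint from $S$, then $A\cup S$ is polynomially convex.}

We add the plates one at a time. Let $X$ be the polynomially convex set obtained so far, let $\Delta$ be the next plate, and let $\Pi$ be its plane. The set $Y:=(X\cap\Pi)\cup\Delta$ consists of at most two disjoint convex sets and finitely many points, so it is polynomially convex. Let $q\notin X\cup\Pi$. Take an affine function $\ell$ and a polynomial $p$ with $\ell(q)=p(q)=1$, $\ell|_\Pi=0$ and $|p|<1/2$ on $X$. The polynomials $\ell p^\nu$ show that $q$ is not in the polynomial hull of $X\cup\Delta$. Hence the part $O$ of this hull outside $X\cup\Delta$ lies in $\Pi$, and its boundary relative to the hull lies in $Y$. The local maximum modulus principle \cite{Ros} gives $O\subset\widehat Y=Y$. Thus $O=\varnothing$.

(c) By the inverse function theorem, if $g$ crosses $\Delta$ at $\zeta$, then every holomorphic map close enough to $g$ near $\zeta$ crosses all sufficiently small translates of $\Delta$. By compactness we get the following. \emph{Let $\CF$ be a compact family of maps crossing a labyrinth $S$, and let $W$ be a neighborhood of $S$. There is a $\delta>0$ such that $\Psi\circ g$ crosses $S+v$ whenever $g\in\CF$, $\|v\|<\delta$, $\Psi\in\CO(\CC^n,\CC^n)$, and $\|\Psi-\id\|<\delta$ on $W$.}
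\end{remark}

\begin{proof}[Proof of Proposition \ref{P3}]
Choose pairwise disjoint open intervals $I_1,\dots,I_N\subset(\alpha,\beta)$ and put $\Omega_i:=\rho^{-1}(I_i)$. Let $g\in\CF$. There is an $i$ with $\det(\pi_i\circ g)'\not\equiv0$. The open set $g^{-1}(\Omega_i)$ is nonempty, so it contains a point $\zeta$ at which this determinant does not vanish. Thus $g$ crosses a small plate $\Delta_g\subset\Omega_i$ centered at $g(\zeta)$ and parallel to $\ker\pi_i$.

By Remark \ref{R6}(c) and compactness, we can select finitely many plates $\Delta_g$ so that each member of $\CF$ crosses one of them, even after the plates are slightly and independently translated. Translate them, each within its set $\Omega_i$, so that their planes differ from each other and from the given ones. Parallel plates are then disjoint. Nonparallel plates are disjoint because they lie in different sets $\Omega_i$.
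\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
\emph{Step 1. A model map.}
Write $z=(x,y)\in\CC^k\times\CC^m$, where
$$
x=(t,u,w)\in\CC\times\CC^{m-1}\times\CC^{k-m},\qquad y=(y_1,y')\in\CC\times\CC^{m-1}.
$$
For $n=2$ only $t$ and $y_1$ are present. Put
\begin{gather*}
T(x,y):=\big(t^2+y_1,\ t^3-t+\tfrac32ty_1,\ u,\ tu+y',\ w\big),\\
\gamma(x):=T(x,0),\qquad \sigma_\eps(x,y):=(x,\eps y),\qquad T_\eps:=T\circ\sigma_\eps.
\end{gather*}
The Jacobian determinant of $T$ is $\pm(1-\frac32y_1)$, so $T$ is locally biholomorphic along $\{y=0\}$. The map $\gamma$ is a proper immersion, and the only pairs of points it identifies are $(\pm1,0,w)$. Put
$$
Z:=\{t=\pm1,\ u=0\}\subset\CC^k,\qquad a^\pm:=(\pm1,0,0).
$$
The image of $\gamma'(a^\pm)$ consists of the vectors $(\pm2\dot t,2\dot t,\dot u,\pm\dot u,\dot w)$. These two images together span $\CC^n$. We shall repeatedly use the following property.

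\begin{itemize}
\item[$(*)$] Let $\eps_\nu\to0$, let $(z_\nu)$ be bounded, and let $p_\nu\to(x^0,0)$ with $x^0\notin Z$. If $T_{\eps_\nu}(z_\nu)=T(p_\nu)$ for all $\nu$, then $\sigma_{\eps_\nu}(z_\nu)=p_\nu$ for large $\nu$.
\end{itemize}

Indeed, every limit point of $\sigma_{\eps_\nu}(z_\nu)$ has the form $(x,0)$ with $\gamma(x)=\gamma(x^0)$. Hence $x=x^0$, and $T$ is injective near $(x^0,0)$.

\medskip
\emph{Step 2. Suppose that $A\subset\{\Re t>2\}$. Then there are $\Theta_\eps\in\Aut(\CC^n)$ such that $G_\eps:=\Theta_\eps^{-1}\circ T_\eps$ is $(A,L,\eta)$-admissible for all small $\eps>0$.}

The map $M_0(x,y):=(t^2,\,t^3-t+y_1,\,u,\,tu+y',\,w)$ sends the half-space $H:=\{\Re t>0\}$ biholomorphically onto the Runge domain $\Omega:=(\CC\setminus(-\infty,0])\times\CC^{n-1}$. It agrees with $T$ on $\{y=0\}$. Hence, near $H\cap\{y=0\}$ and locally uniformly in $x$,
$$
M_0^{-1}(T(x,y))=\big(x+O(\|y\|),\ \Lambda(x)y+O(\|y\|^2)\big),
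$$
where $\Lambda(x)$ is an invertible matrix, holomorphic for $\Re t>0$. Put $M_\eps(x,y):=M_0(x,\eps\Lambda(x)y)$. Then $M_\eps\colon H\to\Omega$ is biholomorphic, and $M_\eps^{-1}\circ T_\eps\to\id$ locally uniformly on $H$ as $\eps\to0$.

Fix a compact neighborhood $A'\subset\{\Re t>2\}$ of $A$. By (AL), each $M_\eps$ is a locally uniform limit of automorphisms, and their inverses converge to $M_\eps^{-1}$ locally uniformly on $\Omega$. We can therefore choose the $\Theta_\eps$ so that $G_\eps\to\id$ uniformly on $A'$.

For small $\eps$, the Brouwer theorem shows that every $a\in A$ can be written as
\begin{equation}\label{E1}
a=G_\eps(z)\quad\text{with}\quad z\in A',\quad\|z-a\|<\eta.
\end{equation}
By $(*)$, for small $\eps$ a point of $L$ and a point of $A'$ with the same image under $G_\eps$ must coincide. This proves (A1).

For small $\eps$ the map $G_\eps$ is locally biholomorphic on $L^{\eta/2}$, so $V_\eps:=G_\eps(L^{\eta/2})$ is open. We claim that (A2) holds with $V=V_\eps$. Otherwise there are $\eps_\nu\to0$ and maps $f_\nu\in\CO(E^k,V_{\eps_\nu})$ with $f_\nu(0)\in A$ which have no lifting as in (A2). Write $f_\nu(0)=G_{\eps_\nu}(z_\nu)$ as in \eqref{E1}. The maps
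$$
F_\nu:=\Theta_{\eps_\nu}\circ f_\nu\colon E^k\to T_{\eps_\nu}(L^{\eta/2})
$$
are uniformly bounded. Passing to a subsequence, we get $z_\nu\to(x^0,y^0)\in A'$ and $F_\nu\to F$, where $F(E^k)\subset\gamma(\CC^k)$ and $F(0)=\gamma(x^0)\notin\gamma(Z)$. Hence $\Sigma:=F^{-1}(\gamma(Z))$ is a proper analytic subset of $E^k$.

Locally, $\gamma(\CC^k)$ consists of at most two smooth branches, which meet only along $\gamma(Z)$. Each germ of $F$ takes values in one of them, and in only one since $\Sigma$ is nowhere dense. Consequently $F=\gamma\circ\xi$ for some $\xi\in\CO(E^k,\CC^k)$, with $\xi(0)=x^0$ and $\xi^{-1}(Z)=\Sigma$.

Fix $\tau\in(1-\eta,1)$. Since $T$ is locally biholomorphic along $\{y=0\}$, for large $\nu$ there are maps $p_\nu\in\CO(\tau E^k,\CC^n)$ with $T\circ p_\nu=F_\nu$ and $p_\nu\to(\xi,0)$ uniformly. Namely, $p_\nu(\zeta)$ is the unique preimage of $F_\nu(\zeta)$ close to $(\xi(\zeta),0)$. Put $g_\nu:=\sigma_{\eps_\nu}^{-1}\circ p_\nu$, so that $G_{\eps_\nu}\circ g_\nu=f_\nu$. By $(*)$, for every compact $C\subset\tau E^k\setminus\Sigma$ and all large $\nu$ we have
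$$
g_\nu(0)=z_\nu,\qquad g_\nu(C)\subset L^{\eta/2}.
$$

Every point of $\tau E^k$ is the center of a small affine disc whose boundary misses $\Sigma$. The maximum principle on this disc and on nearby parallel discs shows that $(g_\nu)$ is locally uniformly bounded on all of $\tau E^k$. So a subsequence converges. Its limit takes values in the closure of $L^{\eta/2}$ outside $\Sigma$, and hence everywhere. Therefore $g_\nu((1-\eta)E^k)\subset L^\eta$ for infinitely many $\nu$. This contradicts the choice of $f_\nu$.

\medskip
\emph{Step 3. Suppose moreover that for every $g\in\CF$ the map $x\circ g$ takes the values $a^+$ and $a^-$ at points where its Jacobian determinant is nonzero. Then for small $\eps$ none of the maps $G_\eps\circ g$, $g\in\CF$, is injective.}

Otherwise there are $\eps_\nu\to0$ and $g_\nu\to g$ in $\CF$ such that each $T_{\eps_\nu}\circ g_\nu$ is injective. Put $\xi:=x\circ g$ and take $\zeta^\pm$ with $\xi(\zeta^\pm)=a^\pm$ and $\det\xi'(\zeta^\pm)\neq0$. The maps
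$$
(\zeta,\zeta')\longmapsto T_{\eps_\nu}(g_\nu(\zeta))-T_{\eps_\nu}(g_\nu(\zeta'))
$$
converge locally uniformly to $\gamma(\xi(\zeta))-\gamma(\xi(\zeta'))$. By Step 1, the limit vanishes at $(\zeta^+,\zeta^-)$ and is a submersion there. So for large $\nu$ these maps have zeros near $(\zeta^+,\zeta^-)$, hence off the diagonal. This is a contradiction.

\medskip
\emph{Step 4. The case of one plate, $S=\Delta$.}
Let $\Delta$ have center $q$ and be parallel to $\ker\pi_i$. Denote the first component of $\pi_i$ by $\ell$. By Remark \ref{R6}(a), $\Delta$ has a compact convex neighborhood $Q$, disjoint from $A$, such that $A\cup Q$ is polynomially convex. Choose $v\in\CC^n$ with
$$
\max_{Q+v}\Re\ell+3<\min_A\Re\ell.
$$

We move $Q$ by affine maps, keeping a neighborhood of $A$ fixed. First we shrink $Q$ towards $q$. Next we carry it along an arc from $q$ to $q+v$ in $\CC^n\setminus A$, which is connected because $A$ is polynomially convex. Finally we expand it to $Q+v$.

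By Remark \ref{R6}(a), the union of the moving set with $A$ stays polynomially convex. During the first stage this is immediate. During the second it holds if $Q$ has been shrunk enough, since $A\cup\{b\}$ has small polynomially convex neighborhoods for each point $b$ of the compact arc. During the third it holds because $Q+v$ misses the convex hull of $A$.

Now (FR) gives an automorphism $\Phi_0$ as close as we wish to the identity on $A$ and to $z\mapsto z+v$ on $Q$. Take affine coordinates $(x,y)$ with $x=\pi_i-\pi_i(q+v)$. Then $\Re t>2$ on $\Phi_0(A)$. By Remark \ref{R6}(c), there is a $\delta\in(0,1)$ such that every $\Phi_0\circ g$, $g\in\CF$, crosses a plate in each of the two planes $\{x=(\pm\delta,0,0)\}$. Replacing $t$ by $t/\delta$, we obtain $\Phi\in\Aut(\CC^n)$ such that $\Phi(A)$ and $\Phi\circ\CF$ satisfy the assumptions of Steps 2 and 3.

Those steps give a $(\Phi(A),\Phi(L),\eta')$-admissible map $G_\eps$ for which no $G_\eps\circ\Phi\circ g$ is injective. Since $\Phi^{-1}$ is uniformly continuous on bounded sets, $G:=\Phi^{-1}\circ G_\eps\circ\Phi$ has the required properties if $\eta'$ is small enough.

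\medskip
\emph{Step 5. Induction on the number of plates.}
If $S=\varnothing$, then $\CF=\varnothing$ and we take $G=\id$. Let $S=\Delta\cup S'$, where $S'$ has one plate fewer. Crossing is an open condition, so $\CF=\CF_1\cup\CF_2$ with compact families whose members cross $\Delta$ and $S'$, respectively. By Remark \ref{R6}(a), there are compact neighborhoods $A'$ of $A$ and $W$ of $S'$ such that $A'$, $W$, $\Delta$ are pairwise disjoint and the sets $A'\cup W\cup\Delta$ and $A'\cup S'$ are polynomially convex.

Take $\eta_1<\eta/2$ with $A^{\eta_1}\subset A'$. Step 4, applied to $\Delta$ and $\CF_1$, gives an $(A'\cup W,L,\eta_1)$-admissible map $G_1$, with an open set $V_1$ as in (A2). If $\eta_1$ is small, then all members of the compact family $G_1\circ\CF_2$ cross $S'$, by Remark \ref{R6}(c).

Take $\eta_2<\eta_1$ with $G_1(L)^{\eta_2}\subset V_1$. The inductive hypothesis, applied to $S'$ and $G_1\circ\CF_2$, gives an $(A',G_1(L),\eta_2)$-admissible map $G_2$, with an open set $V_2$. Put $G:=G_2\circ G_1$ and $V:=V_2$. Clearly no $G\circ g$, $g\in\CF$, is injective.

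If $z\in A$, then $G_1(z)\in A'$, so $\|G(z)-z\|<\eta_1+\eta_2<\eta$. If $z\in L$ and $G(z)\in A$, then $\|G(z)-G_1(z)\|<\eta_2$. Hence $G_1(z)\in A'$, and so $\|G_1(z)-z\|<\eta_1$. This proves (A1).

A map $f\in\CO(E^k,V)$ with $f(0)\in A$ lifts through $G_2$ to a map $(1-\eta_2)E^k\to V_1$ whose value at $0$ lies in $A'$. After rescaling the variable, this map lifts through $G_1$. We get a map $g\colon(1-\eta_1)(1-\eta_2)E^k\to L^{\eta_1}$ with $G\circ g=f$ and $\|g(0)-f(0)\|<\eta_1+\eta_2$. This proves (A2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Put $\tau:=\sqrt\theta$ and $A:=\overline B(r+1)$. Decreasing $\eta$, we may assume that $\eta<\min\{1-\tau,1/2\}$ and $(1+2\eta)^k\leq2$. Let $\CF$ consist of all $g\in\CO(E^k,\CC^n)$ such that
\begin{equation}\label{E2}
g(E^k)\subset\overline{L^1},\quad \|g(0)\|\leq r+\tfrac12,\quad Jg(0)\geq\tfrac12\tau^kc,\quad \max_{\tau\overline E{}^k}\|g\|\geq r+1.
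\end{equation}
This family is compact by the Montel theorem. Its members are nonconstant and nondegenerate, also when $k=1$ and $c=0$. By the maximum principle, $\sup_{E^k}\|g\|>r+1$ for $g\in\CF$. This supremum is lower semicontinuous in $g$, so it is bounded below on $\CF$ by some $\beta>r+1$.

Proposition \ref{P3} gives a labyrinth $S\subset\{r+1<\|z\|<\beta\}$ crossed by all members of $\CF$. By Remark \ref{R6}(b), the set $A\cup S$ is polynomially convex. Let $G$ be given by Proposition \ref{P4} and let $V$ be as in (A2).

Take $f$ as in the statement. By (A2), we have $f(\tau\zeta)=G(g(\zeta))$ for some $g\in\CO(E^k,L^\eta)$ with $\|g(0)\|<r+1/2$. The Cauchy inequalities give $\|G'(g(0))\|\leq1+2\eta$, whence $\tau^kc\leq2Jg(0)$. So $g$ satisfies the first three conditions in \eqref{E2}. But $G\circ g$ is injective, so $g\notin\CF$. Therefore $g(\tau\overline E{}^k)\subset A$, and (A1) yields $f(\theta E^k)\subset B(r+2)$.
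\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
We may assume that $\omega(s)\leq(1-s)^{-1/2}$. Put $c_j:=1/j$ if $k>1$, and $c_j:=0$ if $k=1$.

\medskip
\emph{Construction of $D$.}
Consider all triples $(P,p,l)$ of the following kind. The set $P\subset\CC^d$, $d\in\NN$, is the convex hull of finitely many points with coordinates in $\mathbb Q+i\mathbb Q$. The map $p\colon\CC^d\to\CC^n$ is polynomial with coefficients in $\mathbb Q+i\mathbb Q$. The number $l\in\NN$ is such that $P$ lies in $B_l:=\{\zeta\in\CC^d:\|\zeta\|\leq l\}$. Arrange these triples in a sequence in which each occurs infinitely often.

Start with numbers $r_1\geq1$, $s_0\in[1/2,1)$ and a labyrinth $S_1\subset B(r_1)$. They will be specified in the proof of Theorem \ref{T1}.3 and are otherwise arbitrary. Suppose that we have $r_j$, $s_{j-1}$ and a labyrinth $S_j\subset B(r_j)$. Choose $s_j\in(s_{j-1},1)$ with $s_j>1-1/j$ and $\omega(s_j)\geq r_j+2$. Define $\theta_j\in(0,1)$ by
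$$
\theta_j^2=1-2^{-j}(1-s_j).
$$

Let $(P,p,l)$ be the $j$-th triple. If $p(P)\subset B(r_j)\setminus S_j$, then (K) and Remark \ref{R6}(b) give an $F\in\CO(\CC^d,\CC^n\setminus S_j)$ with $\|F-p\|<1/l$ on $P$, and we put $Y:=F(B_l)$. Otherwise we put $Y:=\varnothing$. Apply Proposition \ref{P5} with
$$
L:=\overline B(r_j+1)\cup Y,\quad r:=r_j,\quad\theta:=\theta_j,\quad c:=\theta_j^kc_j,
$$
and with $\eta<\min\{1/l,\dist(Y,S_j)\}$. We obtain a map $G$ and an open set $V$. By (A1) and the Brouwer theorem,
\begin{equation}\label{E3}
G(Y)\cap S_j=\varnothing,\qquad \overline B(r_j)\subset G(L).
\end{equation}

Choose $r_{j+1}\geq r_j+1$ with $G(L)\subset B(r_{j+1}-1)$. Put $\rho:=\dist(\cdot,G(L))$ and take $\beta\in(0,1)$ with $\{\rho<\beta\}\subset V$. The maps $f\in\CO(E^k,\CC^n)$ satisfying
\begin{equation}\label{E4}
\|f\|\leq r_{j+1}+2,\qquad\|f(0)\|\leq r_j,\qquad Jf(0)\geq c_j
\end{equation}
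and $\max_{\theta_j\overline E{}^k}\rho\circ f\geq\beta$ form a compact family. They have $\rho(f(0))=0$ by \eqref{E3}, so they are nondegenerate also when $k=1$. Proposition \ref{P3} with $\alpha=0$ gives a labyrinth
$$
S_j'\subset B(r_{j+1})\setminus G(L)
$$
crossed by all of them, whose planes differ from those of $S_j$. It misses $\overline B(r_j)$, so $S_{j+1}:=S_j\cup S_j'$ is a labyrinth in $B(r_{j+1})$. This completes the induction. Put
$$
D:=\CC^n\setminus\bigcup_{j=1}^\infty S_j.
$$
The removed plates are pairwise disjoint and form a locally finite family. Hence $D$ is open. It is connected because its complement is locally contained in a proper analytic set.

\medskip
\emph{The Oka property.}
Let $(P,p,l)$ be a triple with $p(P)\subset D$. It occurs at some step $j$ with $p(P)\subset B(r_j)$. The entire map $G\circ F$ from that step satisfies $\|G\circ F-p\|<2/l$ on $P$. The set $G(F(B_l))=G(Y)$ misses $S_j$ by \eqref{E3}. It lies in $G(L)\subset B(r_{j+1})$, so it also misses every $S_i'$ with $i\geq j$. Thus $G(F(B_l))\subset D$.

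Now let $f$ map a neighborhood of a compact convex set $C\subset\CC^d$ holomorphically into $D$. This neighborhood contains a set $P\supset C$ as above, and $f$ is a uniform limit on $P$ of maps $p$ as above. Hence $f$ can be approximated on $C$ by entire maps which send a prescribed ball $B_l\supset P$ into $D$.

Repeating the argument, we find entire maps $F_\nu$, $\nu\geq l$, with $F_\nu(B_\nu)\subset D$, such that $F_l$ approximates $f$ on $C$ and $F_{\nu+1}$ approximates $F_\nu$ on $B_\nu$. We choose the errors with an arbitrarily small sum, and so that
$$
\sum_{\mu\geq\nu}\max_{B_\mu}\|F_{\mu+1}-F_\mu\|<\dist(F_\nu(B_\nu),\CC^n\setminus D),\qquad\nu\geq l.
$$
Then $\lim F_\nu$ maps $\CC^d$ into $D$ and approximates $f$ on $C$. So $D$ is Oka.

\medskip
\emph{The basic estimate.}
Let $f\in\CO(E^k,D)$ be injective and satisfy \eqref{E4}. It does not meet $S_j'$, so it maps $\theta_jE^k$ into the set $V$ of step $j$. Proposition \ref{P5}, applied to $\zeta\mapsto f(\theta_j\zeta)$, gives
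\begin{equation}\label{E5}
\|f\|\leq r_j+2\quad\text{on }\theta_j^2E^k.
\end{equation}
Put $\tau_j:=\prod_{i\geq j}\theta_i^2$. Then
$$
\tau_j\geq1-2^{1-j}(1-s_j)\geq s_j\geq\tfrac12.
$$
We claim that, for every injective $f\in\CO(E^k,D)$,
\begin{equation}\label{E6}
\|f(0)\|\leq r_j,\quad Jf(0)\geq4^kc_j\quad\Longrightarrow\quad\|f\|\leq r_j+2\ \text{ on }\tau_jE^k.
\end{equation}
Fix $\tau\in(1/2,1)$ and take $\nu>j$ with $\|f\|\leq r_\nu+2$ on $\tau E^k$. For $i=\nu-1,\dots,j$ apply \eqref{E5}, with index $i$, to the map $\zeta\mapsto f(\lambda_i\zeta)$, where
$$
\lambda_i:=\tau\prod_{i<\mu<\nu}\theta_\mu^2\geq\tfrac14.
$$
The first condition in \eqref{E4} comes from the preceding application, or from the choice of $\nu$. The other two hold because $r_j\leq r_i$ and $\lambda_i^kJf(0)\geq c_j\geq c_i$. We get $\|f\|\leq r_j+2$ on $\tau\tau_jE^k$. Letting $\tau\to1$ proves \eqref{E6}.

\medskip
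\emph{Theorem \ref{T1}.2.}
Here $k=1$ and $c_j=0$. By \eqref{E6} and the Cauchy inequality, every injective $f\in\CO(E,D)$ with $\|f(0)\|\leq r_j$ has $\|f'(0)\|\leq2(r_j+2)$. Hence
$$
h_D(z;X)\geq\frac{\|X\|}{2(r_j+2)},\qquad z\in D\cap\overline B(r_j).
$$
An injective entire curve $f$ would give $h_D(f(\zeta);f'(\zeta))=0$ for all $\zeta$, which is impossible.

\medskip
\emph{Theorem \ref{T1}.3.}
We now specify the initial data. Take $r_1$ with $K\subset B(r_1-1)$, and $s_0$ with $s_0^2\geq\theta$, where $\theta$ is the number from the theorem. Put $\rho:=\dist(\cdot,K)$ and take $\beta\in(0,1)$ with $\{\rho<\beta\}\subset U$. Let $S_1$ be given by Proposition \ref{P3}, with $\alpha=0$, for the family of all $g\in\CO(E,\CC^2)$ such that
$$
\|g\|\leq r_1+2,\qquad g(0)\in K,\qquad\max_{s_0\overline E}\rho\circ g\geq\beta.
$$
Then $S_1\subset B(r_1)\setminus K$, so $K\subset D$. Let $f\in\CO(E,D)$ be injective with $f(0)\in K$. By \eqref{E6}, the map $g(\zeta):=f(\tau_1\zeta)$ satisfies the first two conditions above. It misses $S_1$, so it violates the third. Thus $f(\tau_1s_0E)\subset U$, and $\tau_1s_0\geq\theta$.

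\medskip
\emph{Theorem \ref{T2}.1.}
Let $f\in\CO(E^k,D)$ be injective. Choose a product $\phi\in\Aut(E^k)$ of M\"obius maps with $J(f\circ\phi)(0)>0$. There is a $b\in(0,1)$ such that
$$
\phi^{-1}(s\overline E{}^k)\subset(1-b(1-s))\overline E{}^k,\qquad 0<s<1.
$$
For large $j$, \eqref{E6} applies to $f\circ\phi$, and $1-b(1-s_j)<\tau_j$. Hence $\|f\|\leq r_j+2\leq\omega(s_j)$ on $s_j\overline E{}^k$.

\medskip
\emph{Theorem \ref{T2}.2.}
Let $f\colon(E\setminus\{0\})\times E^{k-1}\to D$ be holomorphic and injective. Apply the previous part to the four maps
$$
E^k\ni(\zeta_1,\zeta')\longmapsto f\big(\tfrac a2(1+\zeta_1),\zeta'\big),\qquad a\in\{\pm1,\pm i\}.
$$
Put $\delta_j:=1-s_j$ and let $|t|=\delta_j\leq1/4$. For one of the four values of $a$ we have $\Re(t/a)\geq\delta_j/\sqrt2$, and then
$$
|2t/a-1|^2\leq1-2\sqrt2\,\delta_j+4\delta_j^2\leq s_j^2.
$$
So for large $j$ we have $\|f(t,\zeta')\|\leq\omega(s_j)\leq\delta_j^{-1/2}$ whenever $|t|=\delta_j$ and $\zeta'\in s_j\overline E{}^{k-1}$. By the Cauchy inequalities, the Laurent series of $f$ in $t$ contains no negative powers. Hence $f$ extends to $E^k$.

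\medskip
\emph{Theorem \ref{T2}.3.}
Let $M$ be an affine algebraic manifold of dimension $d$.

Suppose that $2d\geq n$, that is, $d\geq k$, and let $f\in\CO(M,D)$ be injective. Passing to a component of a general linear section, we may assume that $M$ is connected and $d=k$. By resolution of singularities, $M$ is the complement of a divisor in a connected projective manifold. By the previous part, $f$ extends holomorphically across the smooth points of this divisor. The remaining set has codimension at least two, so $f$ extends to the whole compact manifold. Hence $f$ is constant, a contradiction.

If $2d<n$, then $M$ embeds in $\CC^n$ by a general linear projection. The complement of $D$ lies in countably many $m$-dimensional planes, and $d+m<n$. So almost every translate of the embedded manifold is contained in $D$.
\end{proof}

\begin{remark}
A weaker form of the phenomenon occurs on a compact Oka surface. Let $Y$ be the primary Kodaira surface obtained by dividing $\CC^2$ by the group of maps
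$$
(z,w)\longmapsto(z+\lambda,\ w+\overline\lambda z+\mu),\qquad\lambda,\mu\in\mathbb Z[i].
$$
Since $Y$ is covered by $\CC^2$, it is Oka and $\kappa_Y\equiv0$. Nevertheless $h_Y\geq c|dz|$ for some $c>0$.

Otherwise, by the Bloch theorem, liftings of injective discs would contain graphs $w=\phi(z)$ over discs $\{|z-a|<R\}$ with $R$ arbitrarily large. By injectivity, the functions $\psi_\lambda(z):=\phi(z+\lambda)-\phi(z)-\overline\lambda z$, $\lambda\in\{1,i\}$, omit $\mathbb Z[i]$ for $|z-a|<R-1$. The Bloch theorem then gives $|\psi_\lambda'|=O(1/R)$ for $|z-a|\leq1$. For large $R$ this contradicts the identity
$$
\psi_1(a+i)-\psi_1(a)-\psi_i(a+1)+\psi_i(a)=-2i.
$$
\end{remark}

\section{Acknowledgement}

Several ideas used above come from earlier work. The persistence of a transversal double point is the mechanism of \cite{Jar} and \cite{FTW}. Proposition \ref{P3} and the descent from larger to smaller balls follow the constructions of unavoidable sets by Rosay and Rudin \cite{RR} and of discs with hyperbolic complement by Buzzard and Forn\ae ss \cite{BF}. The map $\gamma$ is a complex analogue of Whitney's immersion with one double point \cite{Whi}.

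\end{document}
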